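\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Nuc}{\mathcal{N}^{R}(\mathbb{L})}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{The fundamental theorem of calculus for smooth loops}
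\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a smooth loop, the structural equation for a $1$-form with values in the tangent algebra involves an auxiliary loop-valued map $s$. Grigorian integrated a solution under the assumption that it already equals the Darboux derivative of $s$ modulo the right nucleus. We show that this assumption is redundant for forms of rank at least five, both for the unit octonions and for an open dense set of all smooth loops. For the octonions five is optimal, and we find the optimal rank for every compact or semisimple Moufang loop. We also eliminate $s$, characterizing octonionic Darboux derivatives of rank at least five by two equations in the form and its differential. Finally, for an arbitrary smooth loop, we determine when the connection form of a loop bundle solves the structural equation.
\end{abstract}

\tableofcontents

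\section{Introduction}

A Lie algebra-valued $1$-form on a simply-connected manifold is the Darboux derivative of a map to the Lie group exactly when it satisfies the Maurer--Cartan equation. This is the non-abelian fundamental theorem of calculus \cite{Sharpe}. In \cite{G}, Grigorian studied the same question for a smooth loop $\LL$, such as the sphere of unit octonions that underlies $G_2$-geometry. The tangent space $\fl=T_1\LL$ now has one bracket for each point of $\LL$, so the structural equation for $\alpha\in\Omega^1(M,\fl)$,
\begin{equation}\label{SE}
d\alpha-\tfrac12[\alpha,\alpha]^{(s)}=0,
\end{equation}
involves a map $s:M\to\LL$. One solution is the Darboux derivative $\theta_s$. The fundamental theorem \cite[Theorem 3.58]{G} states that if $M$ is simply-connected, $\alpha$ solves \eqref{SE}, and
\begin{equation}\label{hyp}
(\Ad_s^{-1})_*(\alpha-\theta_s)\in\Omega^1\bigl(M,T_1\Nuc\bigr),
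\end{equation}
then $\alpha=\theta_{sf}$ for a map $f$ to the right nucleus $\Nuc$.

As noted in \cite{G}, this has two drawbacks. The map $s$ must be supplied in advance, and for a loop with discrete nucleus, such as the unit octonions, \eqref{hyp} already says that $\alpha=\theta_s$. In \cite[Corollary 3.60]{G}, condition \eqref{hyp} is derived for surjective $\alpha$, under conditions on the nucleus and the values of $s$, together with
\begin{equation}\label{kernels}
TM=\ker\alpha+\ker(\alpha-\theta_s).
\end{equation}
For injective $\alpha$, this again assumes that $\alpha=\theta_s$. The theory has been developed further in \cite{GCoulomb,GParallel}, but we know of no weakening of these hypotheses. The aim of this paper is to replace them by a lower bound on the rank of $\alpha$, and then, for the octonions, to dispense with $s$.

In Section \ref{secLoops} we consider arbitrary loops. We show that some hypothesis is unavoidable: all solutions of \eqref{SE} are locally Darboux derivatives if and only if the bracket is locally constant on $\LL$ (Theorem \ref{thmNoGo}). We also show that a smooth version of \eqref{kernels} gives local primitives with no other assumption (Theorem \ref{thmLocal}).

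Section \ref{secMoufang} contains the sharp results. For the unit octonions,
\begin{equation}\label{main}
d\alpha=\tfrac12[\alpha,\alpha]^{(s)}\ \text{ and }\ \rank\alpha_x\geq5
\quad\Longrightarrow\quad\alpha_x=(\theta_s)_x,
\end{equation}
while there is a solution of constant rank four that is nowhere a Darboux derivative. Theorem \ref{thmMoufang} gives the conclusion $\alpha=\theta_{sf}$, without \eqref{hyp} and with the optimal rank, for all compact and all semisimple Moufang loops. For a compact nonassociative one, that rank is $\dim\LL-2$. In Theorem \ref{thmFree} we then prove that an $\im\OO$-valued form of rank at least five on a simply-connected manifold equals $du\,u^{-1}$ or $u^{-1}du$, for some $u:M\to S^7$, if and only if
\begin{equation}\label{free}
\langle d\alpha(X,Y),\alpha(X)\rangle=0
\quad\text{and}\quad
|d\alpha(X,Y)|=2\,|\alpha(X)\wedge\alpha(Y)|
\end{equation}
for all tangent vectors $X,Y$. The case of a coframe on a $7$-manifold is essentially classical. It belongs to the Cartan--Schouten classification of flat metric connections with skew torsion \cite{CS,AF}, which Wolf \cite{Wolf} extended to the split and complex spheres. That classification does not cover forms of smaller rank.

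In Section \ref{secGeneric} we show that \eqref{main} holds for an open dense set of all smooth loop structures on any manifold (Theorem \ref{thmGeneric}). Here and in Section \ref{secMoufang}, we treat the differentiated structural equation, found in \cite{G}, as a linear system for $\alpha-\theta_s$. This use of a Bianchi identity is familiar from the problem of recovering a connection from its curvature \cite{MS,DT}.

Finally, in Section \ref{secBundles}, we return to the application to loop bundles in \cite[Theorem 4.24]{G}. With no hypothesis on the loop, we show that the connection form solves the structural equation exactly when it comes from a torsion-free defining map on the universal cover.

\section{Smooth loops}\label{secLoops}

\subsection{Definitions}

We use the conventions of \cite{G}. A \emph{smooth loop} is a manifold $\LL$ with a smooth product and an identity $1$, such that $(p,q)\mapsto(p,pq)$ and $(p,q)\mapsto(pq,q)$ are diffeomorphisms. Throughout, $n=\dim\LL$. The \emph{right nucleus} $\Nuc$ is the group of all $r$ with $(pq)r=p(qr)$ for all $p,q$.

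Right translation by $p$ gives an isomorphism $\rho_p:\fl\to T_p\LL$, and the \emph{Maurer--Cartan form} is $\theta_p=\rho_p^{-1}$. The bracket at $p$ and the left-alternating associator are
\begin{equation}\label{ab}
b_p(\xi,\eta)=[\xi,\eta]^{(p)}=d\theta(\rho_p\xi,\rho_p\eta),\qquad
a_p(\xi,\eta,\zeta)=db(\rho_p\zeta)(\xi,\eta).
\end{equation}
The \emph{Darboux derivative} of $u:M\to\LL$ is $\theta_u=u^*\theta$, and we call $u$ a \emph{primitive} of it. A \emph{solution} is a smooth pair $(s,\alpha)$ satisfying \eqref{SE}, that is,
\[
d\alpha(X,Y)=[\alpha(X),\alpha(Y)]^{(s)}.
\]
For a solution we always write $\beta=\alpha-\theta_s$. The \emph{rank} of $\alpha$ at $x$ is the rank of the real linear map $\alpha_x:T_xM\to\fl$.

\subsection{Structural equation}

For a skew bilinear map $b$, put $\Jac_b(\xi,\eta,\zeta)=\cyc b(\xi,b(\eta,\zeta))$. The following identities are \cite[Theorem 3.14 and Lemma 3.57]{G}. We recall the proof, because it applies to any $\fl$-valued coframe $\theta$, with $a$ and $b$ defined by \eqref{ab}.

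\begin{lemma}\label{lemBianchi}
We have
\begin{equation}\label{Akivis}
\cyc a_p(\xi,\eta,\zeta)=\Jac_{b_p}(\xi,\eta,\zeta),
\end{equation}
and every solution satisfies
\begin{equation}\label{Bianchi}
\cyc a_s\bigl(\alpha(X),\alpha(Y),\beta(Z)\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
The exterior derivative of \eqref{SE} is
\[
\cyc a_s\bigl(\alpha(X),\alpha(Y),\theta_s(Z)\bigr)=\Jac_{b_s}\bigl(\alpha(X),\alpha(Y),\alpha(Z)\bigr).
\]
For $s=\mathrm{id}$ and $\alpha=\theta$ this is \eqref{Akivis}. Subtracting the two identities gives \eqref{Bianchi}.
\end{proof}

The statement for Lie groups cannot be carried over unchanged to any loop whose bracket varies.

\begin{theorem}\label{thmNoGo}
Let $\LL$ be a smooth loop. Every solution has a primitive near every point if and only if $a\equiv0$.
\end{theorem}

\begin{proof}
If $a\equiv0$, the bracket is locally constant. The distribution $\alpha=\theta$ on $M\times\LL$ is then involutive near $(x,s(x))$, and its leaves are locally graphs of primitives.

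Conversely, suppose $\mu(a_p(\xi,\eta_0,\zeta))=1$ for some $\mu\in\fl^*$. Choose a curve $\gamma:\RR\to\LL$ with $\gamma(0)=p$ and $\gamma'(0)=\rho_p\zeta$. For a function $f$ with $f(0)=0$, define on $\RR^2$
\[
s=\gamma(f(x)),\qquad\alpha=\xi\,dx+\eta(x)\,dy,\qquad
\text{where }\eta'=[\xi,\eta]^{(s)},\ \eta(0)=\eta_0.
\]
This is a solution. For $j\geq1$, the number $c_j=\mu(\eta^{(j+1)}(0))$ equals $f^{(j)}(0)$ plus a function of the lower derivatives of $f$ at $0$. So $(c_1,\dots,c_{n+1})$ takes every value in $\RR^{n+1}$ as $f$ varies.

If $\alpha=\theta_u$ near the origin, then $u'=\rho_u\xi$ and $\eta'=[\xi,\eta]^{(u)}$ along the $x$-axis. Hence $(c_1,\dots,c_{n+1})$ is the value at $u(0,0)$ of a fixed smooth map $\LL\to\RR^{n+1}$. The image of this map has measure zero, so for some $f$ there is no primitive.
\end{proof}

In the other direction, a local conclusion follows from \eqref{kernels} without the remaining hypotheses of \cite[Corollary 3.60]{G}.

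\begin{theorem}\label{thmLocal}
Let $(s,\alpha)$ be a solution for any smooth loop. Suppose that near $x$ there are vector fields $Y_i$ in $\ker\beta$ and $Z_j$ in $\ker\alpha$ which together span $T_xM$. Then $\alpha$ has a primitive near $x$. In particular, \eqref{kernels} alone gives local primitives on a dense open set.
\end{theorem}

\begin{proof}
We may assume that the fields form a basis at $x$. For small $y$, let $\sigma(y)$ be the time-one flow of $\sum y_iY_i$ applied to $x$. Put $\Gamma(t,\tau)=\sigma(t(y+\tau v))$. Since $\beta(\partial_t\Gamma)=0$, the difference of the structural equations for $\alpha$ and $\theta_s$ gives
\[
\partial_t\bigl(\beta(\partial_\tau\Gamma)\bigr)=\bigl[\alpha(\partial_t\Gamma),\beta(\partial_\tau\Gamma)\bigr]^{(s)}.
\]
As $\partial_\tau\Gamma=0$ at $t=0$, we get $\sigma^*\beta=0$.

By \eqref{SE} and Cartan's formula, the flows $\Phi^j$ of the $Z_j$ preserve $\alpha$. Thus, in the chart $(y,z)\mapsto\Phi^1_{z_1}\Phi^2_{z_2}\cdots(\sigma(y))$, we have $\alpha=\sigma^*\alpha$, and $s(\sigma(y))$ is a primitive. For the last statement, take the set where both kernels have locally constant dimension.
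\end{proof}

\section{Moufang loops}\label{secMoufang}

\subsection{Octonions}

Let $C$ be the real octonions $\OO$, the split octonions $\OO'$, or the complex octonions $\OO_\CC$. The elements of norm one form a simply-connected Moufang loop $UC$, with $\fl=\im C$ and $\theta=dp\,p^{-1}$. For $p\in UC$, the product $x\circ_py=(x(yp))p^{-1}$ has identity $1$ and composes the norm. Hence $(C,\circ_p)\cong C$, because an octonion algebra over a field is determined by its norm \cite{SV}. Differentiating $dp=\theta p$ shows that $b_p$ is the commutator of $\circ_p$. So \eqref{SE} reads
\begin{equation}\label{SEoct}
d\alpha(X,Y)\,s=\alpha(X)\bigl(\alpha(Y)s\bigr)-\alpha(Y)\bigl(\alpha(X)s\bigr).
\end{equation}
The associator $[x,y,z]^{(p)}=x\circ_p(y\circ_pz)-(x\circ_py)\circ_pz$ is alternating, and therefore
\begin{equation}\label{curv}
x\bigl(y(zp)\bigr)-y\bigl(x(zp)\bigr)-[x,y]^{(p)}(zp)=2\,[x,y,z]^{(p)}\,p.
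\end{equation}
Comparing with the derivative of $[x,y]^{(p)}p=x(yp)-y(xp)$ in $p$, we get $a_p=2[\cdot,\cdot,\cdot]^{(p)}$.

We need some standard facts about $\im\OO=\RR^7$, for which see \cite{SW}. A \emph{cross product} is a skew bilinear map with $x\times y\perp x$ and $|x\times y|=|x\wedge y|$. It defines a $3$-form $\phi(x,y,z)=\langle x\times y,z\rangle$ and a $4$-form $\psi=*\phi$. Both $\langle[x,y,z],w\rangle$ and the alternation of $\langle x\times y,z\times w\rangle$ are nonzero multiples of $\psi$. Moreover, $\psi$ is a volume form on the orthogonal complement of any quaternion subalgebra.

For a unit vector $e_0$, the map $e_0\times\cdot$ is a complex structure on $e_0^\perp$, with K\"ahler form $\varpi$. Any unitary basis $e_1,e_2,e_3$ identifies $e_0^\perp$ with $\CC^3$, and then
\begin{equation}\label{normal}
\phi=e^0\wedge\varpi+\im(\lambda\det),\qquad
\psi=\tfrac12\varpi\wedge\varpi+e^0\wedge\re(\lambda\det)
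\end{equation}
for some unit complex number $\lambda=\lambda_1+i\lambda_2$. Every such $\lambda$ gives a cross product.

\begin{lemma}\label{lemRigid}
Let $V\subset\im\OO$ be a $4$-plane with $\psi|_V\neq0$. Suppose a linear map $B:V\to\im\OO$ satisfies $\cyc[x,y,Bz]=0$ for all $x,y,z\in V$. Then $B=0$.
\end{lemma}

\begin{proof}
The hypothesis says that, for all $w\in\im\OO$,
\begin{equation}\label{psiB}
\psi(Bx,y,z,w)+\psi(x,By,z,w)+\psi(x,y,Bz,w)=0.
\end{equation}
The $3$-form $\phi|_V$ has a unit vector $e_0$ in its kernel. Then $\varpi$ vanishes on $V\cap e_0^\perp$, so an orthonormal basis $e_1,e_2,e_3$ of this space is unitary. In \eqref{normal} we now have $V=\RR e_0\oplus\RR^3$ and $\lambda_1=\psi(e_0,e_1,e_2,e_3)\neq0$. With $\times_3$ the ordinary cross product on $\RR^3$, we also have
\[
\psi(e_1,e_2,z,w)=-(\im z\times_3\im w)_3\qquad(z,w\in\CC^3),
\]
and its cyclic permutations. Write
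\[
Be_0=te_0+u,\qquad Be_j=c_je_0+Ze_j,
\]
where $t\in\RR$, $c\in\RR^3$, $u\in\CC^3$, and $Z$ is a complex $3\times3$ matrix. Put $v=\im u$, and let $S$ be the matrix of $v\times_3\cdot$.

First apply \eqref{psiB} to the triples $(e_0,e_i,e_j)$. Taking $w=e_0$, and then $w\in\CC^3$, gives
\[
\re(\lambda u)=0,\qquad
\re\Bigl(\lambda\bigl((t+\tr Z)w-Zw\bigr)\Bigr)=S\im w.
\]
The second equation means that $Z=(t+\tr Z)I+i\bar\lambda S$. Taking the trace, we obtain
\[
Z=-\tfrac t2I+i\bar\lambda S,\qquad\im Z=\lambda_1S.
\]
Now apply \eqref{psiB} to $(e_1,e_2,e_3)$. For $w=e_0$ it gives $\re(\lambda\tr Z)=0$, so $t=0$. For $w\in\CC^3$ it gives
\[
\sum_kc_k\re(\lambda w_k)=\lambda_1\sum_k\bigl((v\times_3e_k)\times_3\im w\bigr)_k=2\lambda_1\langle v,\im w\rangle.
\]
Real $w$ shows that $c=0$, and hence $v=0$. So $Z=0$ and $u$ is real. Finally, $\re(\lambda u)=0$ forces $u=0$.
\end{proof}

Define
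\[
\delta(\OO)=2,\qquad\delta(\OO')=1,\qquad\delta(\OO_\CC)=3.
\]

\begin{theorem}\label{thmOct}
Let $(s,\alpha)$ be a solution for $UC$. Then $\alpha=\theta_s$ at every point where $\rank\alpha\geq\dim_\RR UC-\delta(C)$. For $C=\OO$, the same holds at every point where the $4$-form $\langle d\alpha\wedge d\alpha\rangle$ is nonzero.
\end{theorem}

\begin{proof}
Work at one point $x$, and identify $(C,\circ_{s(x)})$ with $C$. Call a quadruple $(v_0,\dots,v_3)$ of imaginary elements \emph{rigid} if the linear system
\[
[v_i,v_j,w_k]+[v_j,v_k,w_i]+[v_k,v_i,w_j]=0\qquad(i<j<k)
\]
for imaginary $w_0,\dots,w_3$ has only the zero solution. This is a Zariski-open condition, and it is preserved by complexification. If the image of $\alpha_x$ contains a rigid quadruple, then $(\alpha(X_i))$ is rigid for a dense set of quadruples $(X_i)$ of tangent vectors. By \eqref{Bianchi}, $\beta(X_i)=0$ for all of these, so $\beta_x=0$.

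Let $C=\OO$. By Lemma \ref{lemRigid}, it suffices that $\psi$ be nonzero on the image of $\alpha_x$. By \eqref{SE}, this is equivalent to $\langle d\alpha\wedge d\alpha\rangle_x\neq0$. If the rank is at least five, the orthogonal complement of the image lies in a quaternion subalgebra $\HH$. The image then contains $\HH^\perp$, on which $\psi\neq0$.

In the other two cases, regard $\alpha_x$ and $\beta_x$ as complex linear maps $T_xM\otimes\CC\to\im\OO_\CC$. The real rank is at least $6$ or $11$, respectively, so the complex image has dimension at least six. It therefore contains $(y_1+iy_2)^\perp$ for some $y_1,y_2\in\im\OO$. Choose $\HH$ containing $y_1$ and $y_2$. The image contains $\HH^\perp$, and hence a rigid quadruple.
\end{proof}

\subsection{Solutions without primitives}

The next lemma shows when \eqref{SEoct} determines $s$. In a Cayley--Dickson double $H\oplus H\ell$ of a quaternion algebra, we use the product
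\[
(x+v\ell)(y+w\ell)=(xy+\ell^2\bar wv)+(wx+v\bar y)\ell.
\]
It gives
\begin{equation}\label{CD}
[x,y,v\ell]=-\bigl(v[x,y]\bigr)\ell\qquad(x,y,v\in H).
\end{equation}

\begin{lemma}\label{lemUnique}
Let $p\in U\OO$, and let $V\subset\im\OO$ contain a $3$-plane that is not closed under $b_p$. This is automatic if $\dim V\geq4$. If $u\in\OO$ satisfies
\[
[x,y]^{(p)}u=x(yu)-y(xu)\qquad\text{for all }x,y\in V,
\]
then $u\in\RR p$.
\end{lemma}

\begin{proof}
Write $u=zp$ and work in $(\OO,\circ_p)$. By \eqref{curv}, $z$ associates with every pair in $V$. By \eqref{CD}, it lies in the quaternion subalgebra generated by each independent pair. A basis $x_1,x_2,x_3$ of the given $3$-plane yields three distinct such subalgebras. The two containing $x_i$ meet in $\RR+\RR x_i$, so $z$ is real.
\end{proof}

\begin{example}[Rank four]\label{exFour}\upshape
Write $\OO=\HH\oplus\HH\ell$, and let $(g,t)\in M=U\HH\times\RR$. Put $\sigma=dg\,g^{-1}$ and $A_t(x)=e^{t\ell}xe^{-t\ell}$, and define
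\[
\alpha=A_t(\sigma+\ell\,dt),\qquad s=e^{3t\ell}.
\]
The one-parameter group $A_t$ has generator $[\ell,\cdot]$. The Moufang identities give $(qxq^{-1})(qyq^2)=q(xy)q^2$, so $A_t$ is an isomorphism from $\OO$ to $(\OO,\circ_s)$. Hence
\[
d\alpha=A_t\bigl(d\sigma+dt\wedge[\ell,\sigma]\bigr)
=\tfrac12A_t[\sigma+\ell\,dt,\sigma+\ell\,dt]=\tfrac12[\alpha,\alpha]^{(s)}.
\]
This solution has rank four everywhere. A local primitive would also satisfy \eqref{SEoct}, and so would equal $\pm s$ by Lemma \ref{lemUnique}. But $\theta_s=3\ell\,dt\neq\alpha$, so there is no primitive on any nonempty open set.
\end{example}

\begin{example}[Rank five, split and complex]\label{exFive}\upshape
Let $\mathbb F=\RR$ or $\CC$, and let $H=M_2(\mathbb F)$, so that $C=H\oplus H\ell$ is $\OO'$ or $\OO_\CC$. Let $R\subset H$ consist of the matrices with zero second row, regarded as row vectors. Then $H\oplus R\ell$ is the sextonion subalgebra \cite{LM}, with product
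\[
(x,v)(y,w)=(xy,\,wx+v\bar y).
\]
Its elements of norm one form a subloop $K=SL_2(\mathbb F)\times R$ of $UC$.

Let $s=(g,w)$ be the inclusion of $K$, and put $\alpha=\theta_s+(0,\eta)$ for an $R$-valued $1$-form $\eta$. The first component of $\alpha$ is $\xi=dg\,g^{-1}$. The terms involving $\eta$ on the two sides of \eqref{SEoct} are $d\eta\,g^{-1}$ and $-2\eta g^{-1}\wedge\xi$. Since $\theta_s$ is a solution, $\alpha$ is one exactly when
\begin{equation}\label{eta}
d\eta+2\,\eta\wedge g^{-1}dg=0.
\end{equation}
Write $g=\left(\begin{smallmatrix}x&x'\\y&y'\end{smallmatrix}\right)$ and $\tau=x\,dy-y\,dx$. The second row of $g^{-1}dg$ is $(\tau,\ x'dy-y'dx)$, and
\[
\tau\wedge(x'dy-y'dx)=dx\wedge dy,\qquad d(x^{-4}\tau)=-2x^{-4}dx\wedge dy.
\]
So $\eta=(0,x^{-4}\tau)$ is a nowhere vanishing solution of \eqref{eta} on $\{x\neq0\}$. Since $\eta$ involves only $dg$, the form $\alpha$ is everywhere an isomorphism onto $V=\mathfrak{sl}_2(\mathbb F)\oplus R\ell$. Its real rank is $5$ or $10$.

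By \eqref{CD}, an element $z\in C$ that associates with all pairs in $\mathfrak{sl}_2(\mathbb F)$ lies in $H$. If it associates with all pairs in $V$, then $R\,[\mathfrak{sl}_2(\mathbb F),z]=0$, so $z$ is a scalar. This is a condition of maximal rank, so by analyticity it also holds for $\circ_s$ on a dense open subset of $K$. On that subset, \eqref{curv} forces any local primitive with values in $UC$ to be $\pm s$. As $\eta\neq0$, there is no primitive on any nonempty open set.
\end{example}

Viewed as a solution for $K$ itself, the last example is surjective. So the assumption on $\fl$ in the next theorem cannot be omitted, even for forms of full rank.

\subsection{The optimal rank}

\begin{theorem}\label{thmMoufang}
Let $\LL$ be a connected analytic Moufang loop with tangent algebra
\begin{equation}\label{split}
\fl=\mathfrak g\oplus\im C_1\oplus\dots\oplus\im C_k,\qquad k\geq1,
\end{equation}
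where $\mathfrak g$ is any Lie algebra and each $C_i$ is $\OO$, $\OO'$ or $\OO_\CC$. Put $\delta=\min_i\delta(C_i)$.
\begin{enumerate}
\item Let $(s,\alpha)$ be a solution on a connected, simply-connected manifold $M$, with $\rank\alpha\geq n-\delta$ on a dense subset. Then $\alpha=\theta_{sf}$ for a smooth map $f:M\to\Nuc$, which is unique up to right multiplication by a constant.
\item There is a solution of constant rank $n-\delta-1$ that has no primitive on any nonempty open set.
\end{enumerate}
\end{theorem}

\begin{proof}
A connected, simply-connected analytic Moufang loop is determined up to isomorphism by its tangent algebra \cite{Kerdman,Nagy}. So the universal cover of $\LL$ is $G\times UC_1\times\dots\times UC_k$, with $G$ a Lie group. The covering homomorphism preserves $\theta$ and the brackets, and maps $G$ into $\Nuc$.

Lift $s$ to $(s_0,\dots,s_k)$ and write $\alpha=(\alpha_0,\dots,\alpha_k)$. Each $(s_i,\alpha_i)$ is a solution, and the image of $\alpha_i$ has codimension at most $\delta$ on a dense set. By Theorem \ref{thmOct} and continuity, $\alpha_i=\theta_{s_i}$ for $i\geq1$. The theorem for Lie groups gives $\alpha_0=\theta_u$ for some $u:M\to G$. Let $f$ be the image of $s_0^{-1}u$ in $\LL$. Uniqueness follows, as in \cite{G}, from $\theta_{sf}=\theta_s+(\Ad_s)_*\theta_f$.

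For the second part, use Example \ref{exFour} or \ref{exFive} on a factor with $\delta(C_i)=\delta$, and take its product with the solutions $(\mathrm{id},\theta)$ on the other factors. A local primitive would lift locally to the cover and give a primitive in the example.
\end{proof}

\begin{remark}\upshape
The non-Lie simple real Malcev algebras are the three algebras $\im C$ \cite{Kuzmin68}, so \eqref{split} covers every nonassociative semisimple Moufang loop. It also covers the compact ones, with $\delta=2$. Indeed, in that case $\exp(t\ad_\xi)=(\Ad_{\exp t\xi})_*$ is bounded, so $\ad_\xi$ is semisimple with imaginary eigenvalues. The Killing form, which is invariant \cite{Sagle}, is then negative semidefinite with kernel the center. It follows that the radical is the center. The Levi decomposition \cite{Kuzmin77} gives \eqref{split}, with every $C_i=\OO$.
\end{remark}

\subsection{Eliminating the auxiliary map}

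The cross products on Euclidean $\RR^7$ form the compact space $O(7)/G_2$, which has two components, exchanged by a change of sign. The group $Spin(7)$ acts transitively on $U\OO$, and $p\mapsto b_p$ is equivariant with respect to $Spin(7)\to SO(7)$ \cite[Sections 2.2 and 3.3]{G}. So the two components are $\{\frac12b_p\}$ and $\{-\frac12b_p\}$.

\begin{lemma}\label{lemExtend}
Let $V\subset\RR^7$ have dimension at least four. Suppose $c:\Lambda^2V\to\RR^7$ satisfies $c(x,y)\perp x$ and $|c(x,y)|=|x\wedge y|$. Then $c$ extends uniquely to a cross product on $\RR^7$.
\end{lemma}

\begin{proof}
First let $\dim V=4$. By polarization, both
\[
\langle c(x,y),z\rangle\quad\text{and}\quad
\langle c(x,y),c(z,w)\rangle-\langle x\wedge y,z\wedge w\rangle
\]
are alternating on $V$. In a suitable orthonormal basis $e_0,\dots,e_3$ they equal $\lambda_2e^{123}$ and $\lambda_1e^{0123}$. The vectors $f_j=c(e_0,e_j)$, $j=1,2,3$, are therefore an orthonormal basis of $V^\perp$, and
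\[
c(e_1,e_2)=\lambda_2e_3+\lambda_1f_3,
\]
together with its cyclic permutations. In particular $\lambda_1^2+\lambda_2^2=1$. Setting $ie_j=f_j$ in \eqref{normal} gives an extension. Any extension has this complex structure on $e_0^\perp$ and this value of $\lambda$, so it is unique.

In general, each $4$-plane $W\subset V$ gives a cross product. By uniqueness and compactness, it depends continuously on $W$, so it stays in one component. After changing the sign of $c$ if necessary, it has the form $\frac12b_{p_W}$.

Choose a $3$-plane $U=\langle x,y,z\rangle\subset V$ that is not closed under $c$. By Lemma \ref{lemUnique}, there is a $p$ with $p_W=\pm p$ for all $W\supset U$. Thus $c=\frac12b_p$ on $U\wedge V$. For $v\in V$ and small $\varepsilon\neq0$, the plane $U'=\langle x,y,z+\varepsilon v\rangle$ is not closed either, and $c=\frac12b_p$ on $\Lambda^2U'$. The same argument gives equality on $U'\wedge V$, and hence on $v\wedge V$.
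\end{proof}

\begin{theorem}\label{thmFree}
Let $M$ be connected and simply-connected, and let $\alpha\in\Omega^1(M,\im\OO)$. Suppose that at each point either $\rank\alpha\geq5$ or $\langle d\alpha\wedge d\alpha\rangle\neq0$. Then $\alpha$ satisfies \eqref{free} if and only if
\[
\alpha=du\,u^{-1}\qquad\text{or}\qquad\alpha=u^{-1}du
\]
for a smooth map $u:M\to U\OO$. Only one alternative occurs, and $u$ is unique up to sign.
\end{theorem}

\begin{proof}
Since $u^{-1}du=-\theta_{\bar u}$, the alternatives say that $\alpha$ or $-\alpha$ is a Darboux derivative. Either implies \eqref{free}, because each $\frac12b_p$ is a cross product.

Conversely, assume \eqref{free}. Its second equation shows that $d\alpha(X,\cdot)=0$ for $X\in\ker\alpha$. So at each point $d\alpha(X,Y)=2c(\alpha(X),\alpha(Y))$ for a map $c$ on the image of $\alpha$. This image has dimension at least four, and Lemma \ref{lemExtend} applies. Hence at each point there is a unique sign $\epsilon$ such that $\epsilon\alpha$ satisfies \eqref{SEoct} there for some unit octonion. By compactness of $U\OO$, the sets $\{\epsilon=1\}$ and $\{\epsilon=-1\}$ are closed, so $\epsilon$ is constant.

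For $\epsilon\alpha$, equation \eqref{SEoct} is a linear system for $s\in\OO$ with smooth coefficients. By Lemma \ref{lemUnique}, its solution space has dimension one at every point. It is therefore a smooth line bundle, and has exactly two smooth unit sections $\pm s$, as $M$ is simply-connected. Theorem \ref{thmOct} gives $\epsilon\alpha=\theta_s$. Any primitive is a unit section of the same bundle, which proves uniqueness.
\end{proof}

\section{Generic loops}\label{secGeneric}

Fix a manifold $\LL$ and a point $1\in\LL$. Give the set of smooth loop products with identity $1$ the strong Whitney $C^\infty$ topology.

\begin{theorem}\label{thmGeneric}
For an open dense set of these products, every solution $(s,\alpha)$, on any manifold, satisfies $\alpha=\theta_s$ at each point where $\rank\alpha\geq5$.
\end{theorem}

We may assume $n\geq5$. Let $\mathcal A$ be the set of pairs of linear maps $b:\Lambda^2\fl\to\fl$ and $a:\Lambda^2\fl\otimes\fl\to\fl$ that satisfy \eqref{Akivis}. It is an affine bundle over the space of all $b$. The following dimension count is proved in Appendix \ref{secAppendix}.

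\begin{lemma}\label{lemCount}
Consider the pairs $(b,a)\in\mathcal A$ for which there exist a $5$-plane $V\subset\fl$ and a nonzero linear map $B:V\to\fl$, with $B^{-1}(V)\neq0$, such that
\begin{equation}\label{aB}
\cyc a(x,y,Bz)=0\qquad(x,y,z\in V).
\end{equation}
They form a semialgebraic set of codimension greater than $n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmGeneric}]
We first prove the statement for $\fl$-valued coframes $\theta$ on $\LL$. Suppose a solution has $\rank\alpha_x\geq5$ and $\beta_x\neq0$. Restricting to a general $5$-dimensional submanifold through $x$, we may assume that $\dim M=5$, that $\alpha_x$ is an isomorphism onto a $5$-plane $V$, and that $B=\beta_x\alpha_x^{-1}\neq0$. Then \eqref{aB} holds at $p=s(x)$, by \eqref{Bianchi}. We claim that the $10$-jet of $\theta$ at $p$ lies in a fixed semialgebraic set of codimension greater than $n$.

Suppose first that $B^{-1}(V)\neq0$. The map from $2$-jets of coframes at $p$ to $(b_p,a_p)\in\mathcal A$ is a submersion. Indeed, for fixed $\theta_p$, the Poincar\'e lemma shows that the $1$-jet of $d\theta$ is constrained only by closedness, which is \eqref{Akivis}. The claim follows from Lemma \ref{lemCount}.

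Suppose next that $B^{-1}(V)=0$. Since $\theta_s=\alpha-\beta$, the map $s$ is an immersion near $x$, and $\theta_s(T_xM)\cap V=0$. In coordinates on $M$, the five vector fields $X_i=\rho_s(\alpha(\partial_i))$ along the image of $s$ are then independent modulo its tangent spaces. Choose functions $y^i$ near $p$ that vanish on this image and satisfy $dy^i(X_j)=\delta^i_j$ along it. For arbitrary $\fl$-valued functions $f_{ij}$, the variation
\[
\theta+t\sum_{i<j}f_{ij}\,y^i\,dy^j
\]
leaves $\theta$ unchanged along the image, and changes $[\alpha(\partial_i),\alpha(\partial_j)]^{(s)}$ by $t\,f_{ij}\circ s$.

Fix the $10$-jets of $s$ and $\alpha$ at $x$. We have just shown that, on the open set of coframe jets under consideration, the map from the $10$-jet of $\theta$ to the $9$-jet of the left side of \eqref{SE} is a submersion. Its zero set has codimension $10n\binom{14}{5}=20020n$. The jets of $s$ and $\alpha$ depend on at most $6n\binom{15}{5}=18018n$ parameters. All the conditions are semialgebraic, so the claim follows in this case too.

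The two exceptional sets of jets are independent of coordinates, and their closures have the same dimensions. By jet transversality \cite{Hirsch}, an open dense set of coframes avoids these closures at every point. Call such coframes \emph{good}.

A loop product determines $\theta$ continuously, so the products with good $\theta$ form an open set. To prove density, take any product, with frame $\rho$, and a nearby frame $\rho'$ dual to a good coframe. After pushing $\rho'$ forward by a compactly supported diffeomorphism that fixes $1$ and is close to the identity, we may assume $\rho'_1=\mathrm{id}$. Fix a complete metric on $\LL$, with exponential map $\mathrm{Exp}$, and a compactly supported map $\chi:\LL\to\fl$ with $\chi(1)=0$ and $d\chi_1=\mathrm{id}$. Define
\[
p*q=p\cdot\mathrm{Exp}_q\bigl((\rho'_q-\rho_q)\chi(p)\bigr).
\]
This product has identity $1$, and its derivative in $p$ at $1$ is $\rho'_q$. It lies in any prescribed neighborhood of the original product if $\rho'$ is close enough to $\rho$. It is then a loop product, because diffeomorphisms are open in the strong topology \cite{Hirsch}.
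\end{proof}

\section{Loop bundles}\label{secBundles}

Let $(\LL,\Psi,\mathcal P,s)$ be a loop bundle structure over a connected manifold $M$, as in \cite[Section 4]{G}. Thus a Lie group $\Psi$, with Lie algebra $\mathfrak p$, acts smoothly on $\LL$ by pseudoautomorphisms, $h(pq)=h'(p)h(q)$. The bundle $\mathcal P$ is a principal $\Psi$-bundle, and $s:\mathcal P\to\LL$ satisfies $s_{ph}=h^{-1}(s_p)$.

For $q\in\LL$, let $\varphi_q:\mathfrak p\to\fl$ be the infinitesimal action at $q$, followed by $\theta$. Its kernel is the Lie algebra of the stabilizer of $q$, and $\varphi_{h(q)}\circ\Ad_h=h'_*\circ\varphi_q$. Given a connection $\omega$ with curvature $F$, put $\hat\omega^{(s)}=\varphi_s(\omega)$. Then
\[
\theta_s=T^{(s,\omega)}-\hat\omega^{(s)},
\]
where the \emph{torsion} $T^{(s,\omega)}$ is the horizontal part of $\theta_s$.

In \cite[Theorem 4.24]{G}, a solution $-\hat\omega^{(s)}$ is integrated assuming that $\fl$ is left-alternative, that the right nuclei of $\LL$ and $\fl$ have equal dimension, and that $s$ takes values in the $\Psi$-orbit of $1$. A primitive exists without any of these assumptions.

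\begin{theorem}\label{thmBundle}
Let $\LL$ be any smooth loop, and let $\tilde{\mathcal P}$ be the pullback of $\mathcal P$ to the universal cover of $M$. The following are equivalent:
\begin{enumerate}
\item The pair $(s,-\hat\omega^{(s)})$ is a solution on $\mathcal P$.
\item There is an equivariant map $u:\tilde{\mathcal P}\to\LL$ with $T^{(u,\omega)}=0$ and $\varphi_u=\varphi_s$.
\end{enumerate}
In that case $-\hat\omega^{(s)}=\theta_u$. In particular, $-\hat\omega^{(s)}$ has a primitive on $\mathcal P$ if $M$ or $\mathcal P$ is simply-connected.
\end{theorem}

\begin{proof}
On the fibers, $-\hat\omega^{(s)}=\theta_s$, so \eqref{SE} always holds on two vertical vectors. The bracket term vanishes when one argument is horizontal. Hence the first condition says that $d\hat\omega^{(s)}(X,\cdot)=0$ for all horizontal $X$. This depends only on the form $\hat\omega^{(s)}$. The second condition gives $\hat\omega^{(s)}=\hat\omega^{(u)}=-\theta_u$, and $(u,\theta_u)$ is a solution, so it implies the first.

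Conversely, evaluate $d\hat\omega^{(s)}(X,\cdot)=0$ on a fundamental vertical field and on a horizontal field. We find that $\varphi_s$ is constant along horizontal curves and that $\varphi_s(F)=0$. Choose $p_0\in\tilde{\mathcal P}$, put $q=s(p_0)$, and let $Q$ be the holonomy bundle through $p_0$. On $Q$ we have $\varphi_s=\varphi_q$, so there $F$ takes values in $\ker\varphi_q$. By the Ambrose--Singer theorem \cite{KN}, these values span the holonomy algebra. The holonomy group is connected, since the base is simply-connected, and so it fixes $q$.

Thus $u(ph)=h^{-1}(q)$, for $p\in Q$ and $h\in\Psi$, defines a smooth equivariant map. It is constant along horizontal curves, so it has no torsion. Finally, $\varphi_u=\varphi_s$ on $Q$, and hence everywhere by equivariance.
\end{proof}

\begin{example}\upshape
In this generality, the primitive need not have the form $sf$ with $f$ in the nucleus. Let $\Phi_t$ be the flow of $\frac{x^2}{2(1+x^2)}\partial_x$ on $\RR$. The product $p\cdot q=q+\Phi_{-q}(p)$ defines a loop with identity $0$ and $\theta=dq$. The translations $q\mapsto q+t$ are pseudoautomorphisms, with $h'=\Phi_t$. Differentiating $(p\cdot q)\cdot r=p\cdot(q\cdot r)$ at $p=0$ gives $\Phi_{-r}'\equiv1$, so the right nucleus is trivial. On $\mathcal P=M\times\RR$, take $\omega=dt$ and $s=g(x)-t$, with $g$ nonconstant. Then $-\hat\omega^{(s)}=-dt$ is a solution different from $\theta_s$.
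\end{example}

\section{Concluding remarks}

For compact and for semisimple Moufang loops, the rank at which the structural equation alone guarantees a primitive is now known exactly. Two questions remain open.

\begin{enumerate}
\item We have not shown that five is optimal in Theorem \ref{thmGeneric}. On a $4$-manifold, \eqref{SE} consists of $6n$ equations for $5n$ functions, so rank four might suffice for a generic loop, although it does not for the octonions.
\item Example \ref{exFive} gives a Moufang loop with a surjective solution that has no primitive. We do not have a characterization, in terms of the Malcev algebra, of the Moufang loops for which this happens.
\end{enumerate}

\appendix

\section{Appendix}\label{secAppendix}

Here $n=\dim\fl\geq5$. All the sets considered are semialgebraic.

\begin{lemma}\label{lemJac}
Fix a subspace $U\subset\fl$. The set of $b:\Lambda^2\fl\to\fl$ with $\Jac_b|_{\Lambda^3U}=0$ has codimension at least $n+1$ if $\dim U=4$, and at least $6n-24$ if $\dim U=5$.
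\end{lemma}

\begin{proof}
Choose a complement $W$ of $U$. Let $E\subset\Lambda^2U^*$ be spanned by the $W$-components of $b|_{\Lambda^2U}$, and put $j=\dim E$. For fixed $b|_{\Lambda^2U}$, the equation is an affine system for $b|_{W\otimes U}$, of rank $n\dim(E\wedge U^*)$.

Let $\dim U=4$. The case $j=0$ has codimension $6(n-4)$. If $j\geq1$, then $\dim(E\wedge U^*)\geq2$, which gives codimension at least $2n$. Both numbers are at least $n+1$.

Let $\dim U=5$ and $m=n-5$, so that the required bound is $6m+6$. Prescribing $j$ has codimension $(10-j)(m-j)$.
\begin{itemize}
\item If $j=0$, then $b|_{\Lambda^2U}$ is a Lie bracket on $U$. By the first part, with $n=5$, this adds at least $6$ to the codimension $10m$.
\item If $j=1$ or $2$, then $\dim(E\wedge U^*)\geq3$. The codimension is at least $12m+6$ or $11m-1$, respectively. This suffices, since $m\geq j$.
\item If $j\geq3$, then $\dim(E\wedge U^*)\geq6$, giving codimension at least $6n$. Indeed, a general diagonal one-parameter group degenerates $E$ to a span of coordinate $2$-forms, and this cannot increase $\dim(E\wedge U^*)$. Any three edges of the complete graph on five vertices lie in at least $9-3=6$ triangles in total.
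\end{itemize}
This covers all cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemCount}]
Embed $\Lambda^3\fl$ in $\Lambda^2\fl\otimes\fl$ by the cyclic sum. Identity \eqref{Akivis} prescribes $a$ on this subspace and is the only constraint on $a$. Let $r$ be the rank of the map
\[
D_B:\Lambda^3V\longrightarrow(\Lambda^2\fl\otimes\fl)/\Lambda^3\fl,\qquad
x\wedge y\wedge z\longmapsto\cyc(x\wedge y)\otimes Bz.
\]
For fixed $V$, $B$ and $b$, the solutions $a$ of \eqref{aB}, if there are any, have codimension $rn$ in the fiber of $\mathcal A$.

Put $V'=B^{-1}(V)$ and $k=5-\dim V'$, so that $0\leq k\leq4$. An alternating tensor in $\Lambda^2V\otimes\fl$ lies in $\Lambda^3V$. It follows that $\ker D_B\subset\Lambda^3V'$, and so
\begin{equation}\label{rbound}
r\geq10-\tbinom{5-k}{3}.
\end{equation}
The pairs $(V,B)$ with a given $k$, with $B$ taken up to scale, depend on
\[
5(n-5)+25+k(n-k)-1<(5+k)n
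\]
parameters. It is therefore enough to find codimension $(6+k)n$ for each pair. Two subcases will instead be handled with fewer parameters.

If $k=2,3,4$, then \eqref{rbound} gives $r\geq9,10,10$, which suffices.

Let $k=1$, so that $r\geq6$. We are done unless $r=6$, in which case $D_B$ vanishes on $\Lambda^3V'$. If $\cyc(x\wedge y)\otimes Bz$ is alternating, for independent $x,y,z$, then $B$ is a scalar on their span. Hence $B|_{V'}=\mu\,\mathrm{id}$ for some $\mu$. If $\mu\neq0$, then \eqref{aB} and \eqref{Akivis} give $\Jac_b|_{\Lambda^3V'}=0$, and Lemma \ref{lemJac} raises the codimension above $7n$. If $\mu=0$, then \eqref{aB} says that $a(V',V',\zeta)=0$, where $\zeta$ spans the image of $B$. These $6n$ conditions depend only on $V'$ and the line $\RR\zeta$, that is, on $5n-17$ parameters. The remaining codimension exceeds $n$.

Let $k=0$, and suppose $B$ is not a scalar. The rank $r$ is unchanged by complexifying, conjugating or rescaling $B$, or adding a scalar to it, and it cannot increase in a limit. The closure of every adjoint orbit in $\mathbb P(\mathfrak{sl}_5(\CC))$ contains the highest weight line, which is spanned by a nilpotent $e^2\otimes e_1$ of rank one. For this map, $D_B(w)$ is the class of $(\iota_{e^2}w)\otimes e_1$, a tensor that is alternating only if it is zero. So $r\geq\binom42=6$, as required.

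Finally, if $B$ is a nonzero scalar, \eqref{aB} says that $\Jac_b|_{\Lambda^3V}=0$. By Lemma \ref{lemJac}, the union over all $V$ has codimension at least $6n-24-5(n-5)=n+1$.
\end{proof}

\end{document}
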